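\documentclass[10pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\xbf}{\mathbf{x}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Lei}{\Lambda_{\rm ei}}
\newcommand{\Leo}{\Lambda_{\rm eo}}
\newcommand{\Lsi}{\Lambda_{\rm si}}
\newcommand{\Lso}{\Lambda_{\rm so}}

\title{A short proof of the ellipsoid bounds on an Aloha-like stability region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be the set of arrival rates that $n$ users of slotted Aloha can sustain under worst-case service. Xie, Walsh, and Weber characterized $\Lambda$ by a polynomial root test and bounded it from inside and outside using two families of ellipsoids. Their proof of the bounds classifies the Karush-Kuhn-Tucker points of an optimization problem over contention probabilities. We deduce the same bounds, for every $n\geq 2$ and every ellipsoid in the two families, from the coefficients of the test polynomial. The proof consists of $i)$ a direct derivation of the root test, $ii)$ discarding the terms of degree above two, which gives the outer bound, and $iii)$ estimating those terms by Maclaurin's inequality, which gives the inner bound. We also give short proofs of the spherical and polyhedral bounds and of the classification of critical stabilizing controls.
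\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider $n\geq 2$ users sharing a collision channel under the slotted Aloha protocol. When no queue is empty, user $i$ transmits in a slot with probability $p_i$, independently of the others, and succeeds if nobody else transmits. A \emph{control} $\pbf\in[0,1]^n$ thus produces the vector $\xbf(\pbf)$ of worst-case service rates, and the arrival rates sustainable in this way form the set
\begin{equation}
\Lambda\equiv\left\{\xbf\in\Rbb_+^n : \xbf\leq\xbf(\pbf)\text{ for some }\pbf\in[0,1]^n\right\},
\qquad x_i(\pbf)\equiv p_i\prod_{j\neq i}(1-p_j).
\end{equation}

Xie, Walsh, and Weber \cite{XWW} sought descriptions of $\Lambda$ that do not mention $\pbf$. They gave an exact one, in terms of the positive roots of a polynomial, and several approximate ones. Their main geometric theorem is
\begin{equation}
\label{eq:main}
\Smc\setminus\Emc_{\rm in}(c)\;\subseteq\;\Lambda\;\subseteq\;\Smc\setminus\Emc_{\rm out}(c)
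\qquad\text{for all } n\geq 2,\ c>1/n,
\end{equation}
where $\Smc$ is the unit simplex and $\Emc_{\rm in}(c)$, $\Emc_{\rm out}(c)$ are explicit ellipsoids centered at $(c,\ldots,c)$ (Def.~\ref{def:ell}). We give a short, self-contained proof of both the root test and \eqref{eq:main}.

\subsection{Motivation}

Each bound in \eqref{eq:main} is a single quadratic inequality, yet the existing proofs require a global optimization over controls. The inner bound is the harder one. It is tight at points of two opposite kinds, the unit vectors and the all-rates-equal point, so an argument that only evens out (or only spreads) the coordinates cannot prove it.

Our starting point is that a permutation invariant ellipsoid depends on $\xbf$ only through the elementary symmetric polynomials $\sigma_1$ and $\sigma_2$, while the root test involves $\sigma_1,\ldots,\sigma_n$. We therefore need only control $\sigma_3,\ldots,\sigma_n$. They are nonnegative, and Maclaurin's inequality bounds them above in terms of $\sigma_2$. That upper bound is exact at both kinds of tight points.

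\subsection{Related work}

Tsybakov and Mikhailov \cite{TM} identified $\Lambda$ with the Aloha stability region for two users. Massey and Mathys \cite{MM} obtained the same set, for all $n$, as the capacity region of the collision channel without feedback. Post \cite{Post} proved that $\Rbb_+^n\setminus\Lambda$ is convex and found its tangent hyperplanes.

Xie and Weber \cite{XW10} conjectured \eqref{eq:main} in 2010. The proof outlined in \cite[\S VI]{XWW} reduces each inclusion to the boundary of $\Lambda$ and uses the Karush-Kuhn-Tucker (KKT) conditions to restrict attention to controls with at most two distinct nonzero values. The details are deferred there to the dissertation \cite[Ch.~2.6]{Xie}. The special case of the inner sphere, written out in \cite[\S V]{XWW}, already requires monotonicity analyses in the smaller value, in its multiplicity, and in the size of the support. A second proof in \cite[\S VI-C]{XWW}, using Post's hyperplanes, an affine change of variables, and Schur convexity, covers the outer bound only. The two-value reduction also underlies the later study of fairness in \cite{XW16}. We know of no other proof of \eqref{eq:main}, and we use none of these tools.

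Several of our ingredients come from earlier work. The root test, the control $\pbf(\delta,\xbf)$, and the root $1/\pi(\pbf)$ attached to a critical control are from \cite[\S II]{XWW}; we shorten the proof by using this last value for every stabilizing control. Menache and Shimkin \cite{MS} showed earlier that feasible demands generically admit two equilibrium controls, and our appendix uses their idea of reducing to a unimodal function of one variable. The closest precedent for our inner bound is Gurvits's inequality $R'(0)\geq(1-1/n)^{n-1}\inf_{\delta>0}R(\delta)/\delta$ for real-rooted polynomials $R$ of degree $n$ with nonnegative coefficients \cite{Gur08}, in particular its proof through Newton's inequalities \cite[Lem.~A.8]{Gur07}. That proof bounds all higher coefficients in terms of the linear one, which in our setting gives a half-space. We bound them in terms of the quadratic coefficient and keep the linear term exact.

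\subsection{Summary of bounds on $\Lambda$}

With the notation of Table~\ref{tab:notation}, the ellipsoid and spherical bounds all follow from the two implications
\begin{equation}
\label{eq:summary}
(1-\theta)\,t\leq\theta\,(1-s)\quad\Longrightarrow\quad\xbf\in\Lambda\quad\Longrightarrow\quad t\leq 1-s,
\end{equation}
valid for $\xbf\in\Rbb_+^n$. Neither implication involves the parameter $c$.

\begin{table}[ht]
\centering
\caption{General notation (vector inequalities are componentwise)}
\label{tab:notation}
\begin{tabular}{ll}
Symbol & Meaning\\ \hline
$\one$, $\ebf_i$ & all-ones vector, $i$th unit vector\\
$\Smc$, $\partial\Smc$ & nonnegative vectors with sum at most $1$, with sum exactly $1$\\
$\partial\Lambda$ & $\{\xbf(\pbf):\pbf\in\partial\Smc\}$\\
$\theta$, $m$ & $\theta=(1-1/n)^{n-1}$ and $m=\theta/n$, so that $\xbf(\one/n)=m\one$\\
$\sigma_k$ & $k$th elementary symmetric polynomial of $\xbf$\\
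$s$, $t$ & $s=\sigma_1$ and $t=\sqrt{2n\sigma_2/(n-1)}$\\
$\Bmc(\mathbf{c},r)$ & open Euclidean ball with center $\mathbf{c}$ and radius $r$\\ \hline
\end{tabular}
\end{table}

\subsection{Organization and contributions}

We derive the root test in \S\ref{sec:root}, the implications \eqref{eq:summary} in \S\ref{sec:two}, and the theorem \eqref{eq:main} in \S\ref{sec:ell}. The entire proof of \eqref{eq:main} consists of Prop.~\ref{prop:root}, Lem.~\ref{lem:mac}, Prop.~\ref{prop:two}, and Prop.~\ref{prop:main}, and it relies on no cited result. The spherical and polyhedral bounds of \cite{XWW} are treated in \S\ref{sec:sph} and \S\ref{sec:poly}, and \S\ref{sec:concl} concludes. The appendix proves the augmented root test. The volume formula, the square-root-sum bound, and the generalized convexity results of \cite{XWW} are separate from these and are not revisited.

\section{Polynomial membership testing and critical stabilizing controls}
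\label{sec:root}

This section replaces the $n$ contention probabilities by one scalar $\delta$.

\begin{definition}
A control $\pbf$ is \emph{stabilizing} for $\xbf\in\Rbb_+^n$ if $\xbf\leq\xbf(\pbf)$, and \emph{critical} if $\xbf=\xbf(\pbf)$. Set
\begin{equation}
f(\delta,\xbf)\equiv\prod_{i=1}^n(1+\delta x_i)-\delta,\qquad
p_i(\delta,\xbf)\equiv\frac{\delta x_i}{1+\delta x_i},\qquad
\pi(\pbf)\equiv\prod_{i=1}^n(1-p_i).
\end{equation}
\end{definition}

\begin{proposition}[root testing]
\label{prop:root}
For $\xbf\in\Rbb_+^n$ the following are equivalent: $i)$ $\xbf\in\Lambda\setminus\{\ebf_1,\ldots,\ebf_n\}$; $ii)$ $f(\delta,\xbf)\leq0$ for some $\delta>0$; $iii)$ $f(\delta,\xbf)=0$ for some $\delta>0$.
\end{proposition}

\begin{IEEEproof}
Assume $i)$ and let $\pbf$ be stabilizing. If some $p_i=1$, then $\xbf=a\ebf_i$ with $a<1$, and $f=1-(1-a)\delta$ satisfies $ii)$. Otherwise put $\delta=1/\pi(\pbf)$. The inequalities $x_i\leq x_i(\pbf)$ then read
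\begin{equation}
\label{eq:factors}
1+\delta x_i\leq\frac{1}{1-p_i},\qquad i=1,\ldots,n,
\end{equation}
and their product is $ii)$. Since $f(0,\xbf)=1$, $ii)$ implies $iii)$. Finally, substitution gives
\begin{equation}
\label{eq:scale}
\xbf\bigl(\pbf(\delta,\xbf)\bigr)=\frac{\delta}{\prod_j(1+\delta x_j)}\,\xbf .
\end{equation}
A positive root therefore supplies a critical control. As $f(\delta,\ebf_i)=1$ for all $\delta$, $iii)$ implies $i)$.
\end{IEEEproof}

The next statement counts the roots. It is not needed for any of the bounds.

\begin{proposition}[augmented root testing]
\label{prop:aug}
Let $\xbf\in\Lambda$ have at least two positive components. Its critical controls are exactly the vectors $\pbf(\delta,\xbf)$ with $\delta$ a positive root of $f(\cdot,\xbf)$. Moreover:
\begin{enumerate}
\item If $\xbf\in\partial\Lambda$, there is exactly one positive root. Its control lies in $\partial\Smc$ and is the only stabilizing control for $\xbf$.
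\item If $\xbf\notin\partial\Lambda$, there are exactly two positive roots $\delta_-<\delta_+$, and $\sum_ip_i(\delta_-,\xbf)<1<\sum_ip_i(\delta_+,\xbf)$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Given in the appendix.
\end{IEEEproof}

\begin{remark}
The hypothesis of two positive components is not stated in \cite{XWW}, but it is necessary. For $\xbf=a\ebf_i$ with $0\leq a<1$, the only root is $1/(1-a)$, although $\xbf\notin\partial\Lambda$.
\end{remark}

\section{Inner and outer bounds on $\Lambda$ from two coefficients}
\label{sec:two}

We now estimate $\prod_i(1+\delta x_i)=\sum_{k=0}^n\sigma_k\delta^k$ using only $\sigma_1$ and $\sigma_2$.

\begin{definition}
For $\xbf\in\Rbb_+^n$, let $s\equiv\sigma_1=\sum_ix_i$, and define $t\geq0$ by $\sigma_2=\sum_{i<j}x_ix_j=\binom n2(t/n)^2$.
\end{definition}

Thus $t$ is the total rate of the constant vector that has the same $\sigma_2$ as $\xbf$. We have $t\leq s$, because
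\begin{equation}
\label{eq:var}
\Bigl\|\xbf-\frac sn\one\Bigr\|^2=s^2-2\sigma_2-\frac{s^2}{n}=\frac{n-1}{n}\,(s^2-t^2).
\end{equation}
The following is a case of Maclaurin's inequality \cite[Thm.~52]{HLP}. We include the classical proof.

\begin{lemma}
\label{lem:mac}
For $\xbf\in\Rbb_+^n$ and $2\leq k\leq n$, we have $\sigma_k\leq\binom nk(t/n)^k$.
\end{lemma}

\begin{IEEEproof}
Write $E_j=\sigma_j/\binom nj$. Differentiating $\prod_i(z-x_i)$ a total of $n-k$ times and dividing by $n!/k!$ gives $\sum_{j=0}^k(-1)^j\binom kjE_jz^{k-j}$. By Rolle's theorem its roots $y_1,\ldots,y_k$ are real and nonnegative. The products $y_iy_j$ with $i<j$ have arithmetic mean $E_2=(t/n)^2$ and geometric mean $E_k^{2/k}$, so the AM-GM inequality gives the claim.
\end{IEEEproof}

\begin{proposition}[two-coefficient bounds]
\label{prop:two}
Let $\xbf\in\Rbb_+^n$.
\begin{enumerate}
\item If $\xbf\in\Lambda$, then $s+t\leq s+2\sqrt{\sigma_2}\leq1$.
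\item If $(1-\theta)t\leq\theta(1-s)$, then $\xbf\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
1) The first inequality holds since $2n/(n-1)\leq4$. The second is clear for $\xbf=\ebf_i$. For any other $\xbf\in\Lambda$, Prop.~\ref{prop:root} gives a root $\delta>0$, and
\[
1=\frac1\delta\prod_i(1+\delta x_i)\geq\frac1\delta+s+\sigma_2\delta\geq s+2\sqrt{\sigma_2}.
\]

2) If $t=0$, then $\xbf=s\ebf_i$ for some $i$, with $s\leq1$, so $\xbf\in\Lambda$. If $t>0$, take $\delta=n/((n-1)t)$, for which $(1+t\delta/n)^n=(n/(n-1))^n=t\delta/\theta$. Applying Lem.~\ref{lem:mac} to the terms of degree at least two gives
\begin{equation}
\label{eq:key}
\prod_i(1+\delta x_i)\;\leq\;\Bigl(1+\frac{t\delta}{n}\Bigr)^n+(s-t)\delta\;=\;\Bigl(s+\frac{1-\theta}{\theta}\,t\Bigr)\delta\;\leq\;\delta .
\end{equation}
Hence $\xbf\in\Lambda$ by Prop.~\ref{prop:root}.
\end{IEEEproof}

\begin{remark}
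For $n=2$ both conditions reduce to $\sqrt{x_1}+\sqrt{x_2}\leq1$, the known exact description of $\Lambda$. For general $n$, \eqref{eq:scale} and \eqref{eq:key} show that every $\xbf$ in part 2) with $t>0$ is stabilized by the explicit control $p_i=nx_i/(nx_i+(n-1)t)$.
\end{remark}

\section{Ellipsoid inner and outer bounds on $\Lambda$}
\label{sec:ell}

It remains to express the ellipsoids of \cite{XWW} in the variables $s$ and $t$.

\begin{definition}
\label{def:ell}
Let $\Emc(c,a_1,a_2)$ be the open ellipsoid with center $c\one$, semi-axis $a_1$ in the direction $\one$, and semi-axis $a_2$ in every orthogonal direction. For $c>1/n$, the ellipsoids $\Emc_{\rm out}(c)$ and $\Emc_{\rm in}(c)$ have semi-axes
\begin{align*}
\Emc_{\rm out}(c):&\quad a_1^2=(nc-1)c, && a_2^2=(n-1)c,\\
\Emc_{\rm in}(c):&\quad a_1^2=n(c-m)^2, && a_2^2=\frac{(n-1)a_1^2}{na_1^2-(nc-1)^2}.
\end{align*}
Set $\Leo(c)\equiv\Smc\setminus\Emc_{\rm out}(c)$ and $\Lei(c)\equiv\Smc\setminus\Emc_{\rm in}(c)$.
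\end{definition}

\begin{proposition}[ellipsoid bounds]
\label{prop:main}
For all $n\geq2$ and $c>1/n$, we have $\Lei(c)\subseteq\Lambda\subseteq\Leo(c)$.
\end{proposition}

\begin{IEEEproof}
Put $C=nc>1$. The vector $\xbf-c\one$ has coordinate $(s-C)/\sqrt n$ along $\one/\sqrt n$, and its orthogonal part is $\xbf-(s/n)\one$. By \eqref{eq:var}, for $\xbf\in\Rbb_+^n$,
\begin{equation}
\label{eq:ell}
\xbf\notin\Emc(c,a_1,a_2)\iff\frac{(C-s)^2}{na_1^2}+\frac{(n-1)(s^2-t^2)}{na_2^2}\geq1 .
\end{equation}

\emph{Outer bound.} For $\Emc_{\rm out}(c)$, the condition in \eqref{eq:ell} is $(C-s)^2+(C-1)(s^2-t^2)\geq C(C-1)$, that is,
\begin{equation}
\label{eq:out}
(1-1/C)\,t^2\leq(1-s)^2 .
\end{equation}
By part 1) of Prop.~\ref{prop:two}, each $\xbf\in\Lambda$ has $0\leq t\leq1-s$. It therefore lies in $\Smc$ and satisfies \eqref{eq:out}.

\emph{Inner bound.} Since $1/\theta=(1+\frac1{n-1})^{n-1}\geq2$, we have
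\[
B\equiv(C-\theta)^2-(C-1)^2=(1-\theta)(2C-1-\theta)\geq C-1>0 .
\]
For $\Emc_{\rm in}(c)$, the condition in \eqref{eq:ell} is
\begin{equation}
\label{eq:in0}
(C-s)^2+B(s^2-t^2)\geq(C-\theta)^2=(C-1)^2+B,
\end{equation}
which rearranges to
\begin{equation}
\label{eq:in}
Bt^2\leq(1-s)\,\ell(s),\qquad \ell(s)\equiv2C-1-s-B(1+s).
\end{equation}
Let $\xbf\in\Smc$ satisfy \eqref{eq:in}. By part 2) of Prop.~\ref{prop:two}, it suffices to show $(1-\theta)t\leq\theta(1-s)$. If $s\leq\theta$, this follows from $t\leq s\leq\theta$. If $\theta\leq s\leq1$, note that $\ell$ is affine, with
\[
\ell(\theta)=\frac{B}{1-\theta}-B(1+\theta)=\frac{B\theta^2}{1-\theta},\qquad \ell(1)=2(C-1-B)\leq0 .
\]
Hence $\ell(s)\leq\frac{1-s}{1-\theta}\,\ell(\theta)$, and \eqref{eq:in} gives $t^2\leq\theta^2(1-s)^2/(1-\theta)^2$, as required.
\end{IEEEproof}

This completes the proof of \eqref{eq:main}. The same formulas recover the fact, also from \cite{XWW}, that both bounds improve as $c$ grows.

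\begin{proposition}[tightness]
If $c'\geq c>1/n$, then $\Lei(c)\subseteq\Lei(c')$ and $\Leo(c')\subseteq\Leo(c)$.
\end{proposition}

\begin{IEEEproof}
The second inclusion is immediate from \eqref{eq:out}. For the first, write \eqref{eq:in0} as
\[
(1-\theta)(s^2-t^2)\geq(s-\theta)\Bigl(1+\frac{1-s}{2C-1-\theta}\Bigr).
\]
This always holds when $s\leq\theta$. When $\theta<s\leq1$, its right side is nonincreasing in $C$.
\end{IEEEproof}

\section{Spherical inner and outer bounds on $\Lambda$}
\label{sec:sph}

As noted in \cite{XWW}, the best spheres belong to the two ellipsoid families. The spherical bounds therefore follow from Prop.~\ref{prop:main}.

\begin{definition}
For $c>m$, set $\Lsi(c)\equiv\Smc\setminus\Bmc(c\one,\sqrt n(c-m))$ and $\Lso(c)\equiv\Smc\setminus\Bmc(c\one,\|c\one-\ebf_1\|)$. Let $c^*\equiv(1-nm^2)/(2(1-nm))$.
\end{definition}

\begin{proposition}[spherical bounds]
We have $\Lsi(c)\subseteq\Lambda$ if and only if $c\geq c^*$, and $\Lambda\subseteq\Lso(c)$ if and only if $c\geq1$. The tightest of these bounds are $\Lsi(c^*)$ and $\Lso(1)$.
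\end{proposition}

\begin{IEEEproof}
Note $c^*>1/2\geq1/n$. At $c=c^*$ we have $B=2C(1-\theta)-1+\theta^2=n-1$, so $\Emc_{\rm in}(c^*)$ has $a_1=a_2$ and $\Lsi(c^*)=\Lei(c^*)$. Likewise $\Emc_{\rm out}(1)$ has $a_1^2=a_2^2=n-1$, so $\Lso(1)=\Leo(1)$. For general $c$, the two balls are given respectively by
\[
\|\xbf-m\one\|^2<2(c-m)(s-\theta)\qquad\text{and}\qquad\|\xbf\|^2+2c(1-s)<1 .
\]
As $c$ increases, the first ball grows and the part of the second within $\Smc$ shrinks. Together with Prop.~\ref{prop:main}, this proves sufficiency and the tightness claim.

If $c<c^*$, then $\ebf_1$ lies outside the closure of the first ball. So for small $\epsilon>0$ the set $\Lsi(c)$ contains $(1-\epsilon)\ebf_1+\epsilon\ebf_2$, which has $s+t>1$ and is not in $\Lambda$. If $c<1$, the second ball contains $a\ebf_1\in\Lambda$ whenever $\max(0,2c-1)<a<1$.
\end{IEEEproof}

\section{Polyhedral inner and outer bounds on $\Lambda$}
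\label{sec:poly}

In \cite[\S IV]{XWW} both polyhedral bounds are derived from Post's convexity theorem, the outer one through an enumeration of vertices. Both also follow directly from Prop.~\ref{prop:root}.

\begin{proposition}[polyhedral inner bound]
Let $\pbf\in\partial\Smc\setminus\{\ebf_1,\ldots,\ebf_n\}$. Every $\xbf\in\Rbb_+^n$ with $\sum_i(1-p_i)x_i\leq\pi(\pbf)$ lies in $\Lambda$.
\end{proposition}

\begin{IEEEproof}
For $\delta=1/\pi(\pbf)$, the $n$ positive numbers $(1-p_i)(1+\delta x_i)$ have sum at most $n$. By the AM-GM inequality their product is at most $1$, which says $f(\delta,\xbf)\leq0$.
\end{IEEEproof}

\begin{proposition}[polyhedral outer bound]
Let $\alpha=(n-1)/(1/m-1)$ and $\mathsf P=\{\xbf\in\Smc:x_i+(s-x_i)/\alpha\geq1\text{ for all }i\}$. Then $\Lambda\cap\mathsf P=\{\ebf_1,\ldots,\ebf_n,m\one\}$.
\end{proposition}

\begin{IEEEproof}
The listed points lie in both sets, by substitution and $\alpha<1$. Let $\xbf\in\Lambda\cap\mathsf P$ differ from every $\ebf_i$. The constraints of $\mathsf P$ force $\xbf$ to have at least two positive components. Put $a=\max_ix_i$ and $r=s/a\in(1,n]$, and let $\delta$ be a positive root of $f(\cdot,\xbf)$. Bernoulli's inequality gives $1+\delta x_i\geq(1+\delta a)^{x_i/a}$, so $\delta\geq(1+\delta a)^r$ and
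\[
\frac1a\geq\min_{z>0}\frac{(1+z)^r}{z}=\frac{r^r}{(r-1)^{r-1}}\equiv g(r).
\]
The function $g$ is strictly concave, since the Cauchy-Schwarz inequality gives
\[
\frac{g''(r)}{g(r)}=\Bigl(\int_{r-1}^r\frac{du}{u}\Bigr)^2-\int_{r-1}^r\frac{du}{u^2}<0 .
\]
As $g(1^+)=1$ and $g(n)=1/m$, we obtain $1/a\geq g(r)\geq1+(r-1)/\alpha\geq1/a$, where the last step is the constraint of $\mathsf P$ at a largest component. Equality throughout forces $r=n$ and $a=m$, so $\xbf=m\one$.
\end{IEEEproof}

\begin{remark}
The degenerate cases excluded here must also be excluded from the statements in \cite{XWW}. For $\pbf=\ebf_i$ the inner set is an unbounded half-axis, and the inclusion $\Lambda\subseteq\Smc\setminus\mathsf P$ fails at exactly the $n+1$ contact points just found.
\end{remark}

\section{Conclusion}
\label{sec:concl}

The ellipsoid and spherical bounds on $\Lambda$ are consequences of the root test. Truncating the test polynomial gives the outer bounds, and the single estimate \eqref{eq:key} gives the inner bounds together with an explicit stabilizing control. The two conditions of Prop.~\ref{prop:two} are as easy to evaluate as an ellipsoid and are at least as tight as every member of the corresponding family. Keeping further coefficients exact is a natural route to sharper bounds.

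\appendices
\section{Proof of Prop.~\ref{prop:aug}}

For $\delta>0$ let $\rho(\delta)=\delta/\prod_i(1+\delta x_i)$. The positive roots of $f(\cdot,\xbf)$ are the solutions of $\rho(\delta)=1$. Since $\xbf$ has at least two positive components, $\rho$ tends to $0$ at both ends of $(0,\infty)$. Also
\[
\frac{\delta\rho'(\delta)}{\rho(\delta)}=1-\sum_ip_i(\delta,\xbf),
\]
and the sum increases strictly from $0$ to a limit of at least $2$. So $\rho$ increases strictly up to the unique $\delta^*$ with $\pbf(\delta^*,\xbf)\in\partial\Smc$ and decreases strictly afterwards. By Prop.~\ref{prop:root}, $\rho(\delta^*)\geq1$.

Every positive root gives a critical control, by \eqref{eq:scale}. Conversely, a stabilizing control $\pbf$ has all $p_i<1$, so \eqref{eq:factors} gives $\rho(\delta)\geq1$ at $\delta=1/\pi(\pbf)$. Equality holds exactly when every inequality in \eqref{eq:factors} is tight, that is, when $\pbf$ is critical, and then $\pbf=\pbf(\delta,\xbf)$. This proves the first assertion.

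If $\rho(\delta^*)=1$, then $\delta^*$ is the only point with $\rho\geq1$. It is thus the only positive root, the only stabilizing control is $\pbf(\delta^*,\xbf)\in\partial\Smc$, and $\xbf\in\partial\Lambda$. If $\rho(\delta^*)>1$, there are exactly two positive roots $\delta_-<\delta^*<\delta_+$. Their controls have sums below and above $1$ respectively, so no critical control lies in $\partial\Smc$, and $\xbf\notin\partial\Lambda$. \hfill$\blacksquare$

\end{document}
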